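# Symmetry of singular solutions of fractional Hartree equations beyond the Kelvin range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of $(-\Delta)^su=(|x|^{-\mu}*u^p)u^q$ outside a closed set of zero capacity contained in a hyperplane. Let $P=(2N-\mu)/(N-2s)$. Without global integrability assumptions, hyperplane symmetry was known only inside the rectangle $p\le P$, $q\le P-1$. We remove the bound $p\le P$: symmetry and strict monotonicity hold for every subcritical or critical pair with $q\le P-1$. The proof also gives a Liouville theorem and universal estimates. For larger $q$ we show that one integrability condition away from the singular set suffices in the known conditional theorem. We also construct nonsymmetric solutions with strictly subcritical exponents, which show that this condition cannot be dropped.

## 1. Introduction

Throughout, $N\ge1$, $0<s\le1$, $d:=N-2s>0$, $0<\mu<N$ and $p,q>0$. Let $Z\subset\mathbb R^N$ be a closed set of zero $(s,2)$-capacity. This means that for each compact $K\subset Z$ there are $\varphi\in C_c^\infty$ with $\varphi\ge1$ near $K$ and arbitrarily small $H^s$ norm. In particular $|Z|=0$. Write
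$$\Omega=\mathbb R^N\setminus Z,\qquad \delta(x)=\operatorname{dist}(x,Z),\qquad K_\rho(x)=|x|^{-\rho}.$$
We consider
$$(-\Delta)^su=Vu^q\quad\text{in }\Omega,\qquad V=K_\mu*u^p. \tag{1.1}$$

A *solution* is a function $u\in L^1_{\rm loc}(\mathbb R^N)$, positive a.e., such that $V<\infty$ a.e., $Vu^q\in L^1_{\rm loc}(\Omega)$, and (1.1) holds in $\mathcal D'(\Omega)$. If $s<1$ we also require $\int u(1+|x|)^{-N-2s}dx<\infty$. We call $u$ *singular* if it is essentially unbounded near some point of $Z$. The weak solutions of [1] are the solutions that also belong to $H^s_{\rm loc}(\Omega)$.

Put
$$P=\frac{2N-\mu}{d},\qquad\text{and, if }p+q>1,\qquad a=\frac{N+2s-\mu}{p+q-1},\quad m_H=\frac Na .$$
The equation is *subcritical* if $p+q<2P-1$ and *critical* if $p+q=2P-1$. For $Z\subset\{x_1=0\}$ we are interested in the conclusion
$$u\in C^\infty(\Omega),\qquad u(x_1,x')=u(-x_1,x'),\qquad \partial_1u>0\ \text{ in }\{x_1<0\}. \tag{S}$$

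### Known results

Let $s<1$ and let $Z\subset\{x_1=0\}$ be compact. Gu, Jevnikar and Yang proved symmetry and strict monotonicity of singular weak solutions in three cases.

1. [1, Theorems 1.1–1.2]: $p,q>1$ are subcritical,
$$m_H>\max\Big\{p,\ \frac{N(q-1)}{2s},\ \frac{2N(p-1)}{N+2s},\ \frac{2Nq}{N+2s}\Big\}, \tag{1.2}$$
and $u\in L^{m_H}(\mathbb R^N)\cap L^{m_B}(\mathbb R^N)$ for some $m_B>\max\{\frac{pN}{N-\mu},\frac{qN}{2s}\}$.
2. [1, Theorem 1.3]: $N\ge2$, $1<p\le P$, $1<q\le P-1$ and $(p,q)\ne(P,P-1)$.
3. [2, Theorem 1.2]: $N\ge2$, $(p,q)=(P,P-1)$ and $u\in C(\Omega)$.

For $Z=\{0\}$ they proved radial symmetry when $1\le p\le P$ and $1\le q\le P-1$, under further growth and integrability assumptions [3]. For $s=1$, see [4, 5]. For $Z=\emptyset$, Dai, Liu and Qin [6] proved nonexistence when $p\le P$, $q\le P-1$ and $(p,q)\neq(P,P-1)$.

Thus all of these results that avoid global Lebesgue conditions lie in the rectangle $p\le P$, $q\le P-1$. This is where the two weights produced by the Kelvin transform both have the favourable sign.

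### New results

Our main hypothesis is
$$p+q\le 2P-1,\qquad q\le\max\Big\{P-1,\ 1-\frac{(2-P)p}{P}\Big\}. \tag{R}$$
It contains every subcritical or critical pair with $q\le P-1$. When $\mu>4s$, it contains in addition a triangle with $P-1<q<1$.

**Theorem 1.** *Assume (R), and let $u$ be a solution that is locally bounded in $\Omega$.*

*(a) If $Z\subset\{x_1=0\}$ and $u$ is singular, then (S) holds.*

*(b) If $(p,q)\ne(P,P-1)$, then $Z\ne\emptyset$. That is, there is no locally bounded entire solution.*

*(c) If $(p,q)\ne(P,P-1)$ or $u$ is singular, then $|\nabla u|\le Cu/\delta$ in $\Omega$. If also $p+q>1$, then $u\le C\delta^{-a}$. Here $C=C(N,s,\mu,p,q)$.*

*Local boundedness is automatic if $u\in H^s_{\rm loc}(\Omega)$, $q\ge1$ and $p+q<2P-1$.*

The main novelty is the range $p>P$, which includes the whole critical segment $p+q=2P-1$, $q<P-1$. Theorem 1 contains cases 2 and 3. It also allows $N=1$, $s=1$, unbounded $Z$, and exponents below one. Applying (a) to every hyperplane containing $Z$ gives radial symmetry and strict decrease when $Z=\{0\}$, without the extra assumptions of [3].

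For example, let $(N,s,\mu)=(3,\frac12,1)$. Case 2 requires $p\le\frac52$ and $q\le\frac32$, whereas (R) reads $p+q\le4$ and $q\le\frac32$. Singular solutions exist in the new range. For $(p,q)=(2.6,1.3)$, a multiple of $|x|^{-30/29}$ is one [3, Theorem 1.3], and it lies in no $L^m(\mathbb R^N)$.

The next theorem contains case 1. It removes subcriticality, the $H^s_{\rm loc}$ and $L^{m_B}$ assumptions, the $L^{m_H}$ assumption near $Z$, and two of the inequalities in (1.2).

**Theorem 2.** *Let $p,q\ge1$ and $m_H>\max\{p,N(q-1)/(2s)\}$, and let $Z\subset\{x_1=0\}$ be compact. If a singular solution belongs to $L^{m_H}(\{\delta>\varepsilon\})$ for every $\varepsilon>0$, then (S) holds.*

One might expect Theorem 1 to hold for all subcritical pairs, especially after the recent proofs of the Lane–Emden conjecture and its fractional version [7, 8]. This is false.

**Theorem 3.** *(a) Fix $s\in(0,1]$ and $\mu>1$. For every large $N$ there are subcritical $p,q>1$ satisfying (1.2), and a singular solution $u=|x|^{-a}\phi(x/|x|)\in C^\infty(\mathbb R^N\setminus\{0\})$ with $Z=\{0\}$, which is not even in $x_1$.*

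*(b) For all $N,s,\mu$ there are subcritical pairs $(p,q)$, arbitrarily close to $(P,P-1)$, for which (1.1) has a smooth bounded entire solution.*

By (a), subcriticality alone does not imply symmetry. Moreover, $L^{m_H}$ in Theorem 2 cannot be replaced by weak $L^{m_H}$, or by $L^m$ with $m>m_H$. By (b), the number $P-1$ in (R) cannot be increased in Theorem 1(b), for any $N,s,\mu$. We do not determine the full set of exponents for which symmetry holds.

### Method

We use moving spheres in integral form [9], but compare $u$ and $V$ with their inversions using nonconformal powers of $|x|$. The key point is Lemma 6: Riesz potentials preserve such a comparison if it also holds for all smaller concentric spheres.

Nonconformal powers were used for the Lane–Emden system by Busca and Manásevich [10], where they produce a drift term of good sign. Quaas and Xia [11] adapted this to the fractional system through the extension problem. Lemma 6 is a version of that idea for Riesz kernels of any order.

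The passage from balls to half-spaces is familiar from semilinear problems [12, 13]. Theorem 2 uses integral moving planes [14, 15]. Theorem 3(a) is modelled on the bifurcation of homogeneous solutions of Emden equations [16].

## 2. Representation and regularity

Let $\kappa K_d$ be the fundamental solution of $(-\Delta)^s$, and put $f=Vu^q$.

**Lemma 4.** *For every solution there is a nonnegative Radon measure $\nu$ on $Z$ such that*
$$u=\kappa K_d*(f\,dx+\nu)\quad\text{a.e.} \tag{2.1}$$

*Proof.* We first show that $(-\Delta)^su\ge0$ in $\mathcal D'(\mathbb R^N)$. Let $\phi\in C_c^\infty(\mathbb R^N)$ with $0\le\phi\le1$, and put $K=Z\cap\operatorname{supp}\phi$.

Choose open sets $O_j\supset K$ and test functions that are at least $1$ on $O_j$ and tend to zero in $H^s$. Let $e_j$ minimize the $\dot H^s$ norm among functions that are at least $1$ a.e. on $O_j$. Truncation gives $0\le e_j\le1$. Nonnegative variations give $(-\Delta)^se_j\ge0$. Sobolev's inequality gives $e_j\to0$ in $L^{2N/d}$. After mollifying and passing to a subsequence, we have smooth functions $h_j$ with
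$$0\le h_j\le1,\qquad h_j=1\text{ near }K,\qquad(-\Delta)^sh_j\ge0,\qquad h_j\to0\text{ a.e.}$$

Let $F_j$ be smooth and convex, with $F_j=0$ on $(-\infty,0]$ and $F_j'=1$ on $[1/j,\infty)$. Then $\psi_j=F_j(\phi-h_j)$ belongs to $C_c^\infty(\Omega)$, satisfies $0\le\psi_j\le\phi$, and tends to $\phi$ a.e. On $\{\phi>0\}$, convexity gives
$$(-\Delta)^s\psi_j\le F_j'(\phi-h_j)(-\Delta)^s(\phi-h_j)\le F_j'(\phi-h_j)(-\Delta)^s\phi=:\Psi_j.$$
On $\{\phi=0\}$ put $\Psi_j=(-\Delta)^s\psi_j$. If $s<1$, this equals $-C_{N,s}\int\psi_j(y)|x-y|^{-N-2s}dy$ there. If $s=1$, both $\Psi_j$ and $\Delta\phi$ vanish a.e. there.

In all cases $|\Psi_j|\le|(-\Delta)^s\phi|$ and $\Psi_j\to(-\Delta)^s\phi$ a.e. By dominated convergence,
$$0\le\int u(-\Delta)^s\psi_j\le\int u\Psi_j\longrightarrow\int u(-\Delta)^s\phi .$$
So $\mathfrak m=(-\Delta)^su$ is a nonnegative Radon measure, and it equals $f\,dx$ on $\Omega$.

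For $\chi\in C_c^\infty$ with $0\le\chi\le1$, the mollifications of $u-\kappa K_d*(\chi\mathfrak m)$ are $s$-superharmonic and have nonnegative lower limit at infinity. By the maximum principle they are nonnegative. Letting $\chi\uparrow1$, we find that $u-\kappa K_d*\mathfrak m$ is nonnegative and $s$-harmonic in $\mathbb R^N$.

This function is constant. For $s=1$ this is Liouville's theorem, and for $s<1$ entire $s$-harmonic functions are affine [17]. A positive constant would give $V\equiv\infty$, so the constant is zero. ∎

From now on $u$ is defined at every point by (2.1), and $V$ by its integral. Both take values in $(0,\infty]$, and
$$u(x)\ge c(1+|x|)^{-d}. \tag{2.2}$$
We use freely that an a.e. finite Riesz potential of a nonnegative measure is smooth off the support of the measure. Note also that $u^p\in L^1_{\rm loc}(\mathbb R^N)$, because $V\not\equiv\infty$.

**Lemma 5.** *(i) If $u$ is locally bounded in $\Omega$, then $u,V\in C^\infty(\Omega)$.*

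*(ii) Let $q\ge1$ and $u\in L^m_{\rm loc}(\Omega)$, where $m>\max\{N/d,\,N(q-1)/(2s)\}$. Suppose that $m\ge p$ and $m\ge m_H$, with at least one of these inequalities strict. Then $u$ is locally bounded in $\Omega$.*

*Proof.* (i) For $0<\varepsilon<\min\{1,N-\rho\}$, convolution with $K_\rho$ gains $\varepsilon$ local Hölder derivatives on compactly supported bounded or Hölder functions. Localize the two potentials and iterate, using $u>0$.

(ii) Put $\beta=2s-(q-1)N/m>0$. The inequality $m\ge m_H$ says that $\beta\ge pN/m-(N-\mu)$. Hence $V\in L^{N/\beta}_{\rm loc}(\Omega)$. This follows from Young's inequality if $m>m_H$, and from the Hardy–Littlewood–Sobolev (HLS) inequality if $m=m_H>p$. Thus $Q=\kappa Vu^{q-1}\in L^{N/(2s)}_{\rm loc}(\Omega)$.

If $B_{2r}(z)\Subset\Omega$, then (2.1) gives
$$u\le K_d*(Qu\mathbf 1_{B_{2r}(z)})+C\quad\text{in }B_r(z).$$
By [9, Corollary 1.1], this inequality, with $Q\in L^{N/(2s)}$, $u\in L^m$ and $m>N/d$, implies that $u\in L^t$ near $z$ for each $t<\infty$. Hölder's inequality now gives, in turn, $V\in L^\infty_{\rm loc}(\Omega)$, $f\in L^t_{\rm loc}(\Omega)$ for all finite $t$, and $u\in L^\infty_{\rm loc}(\Omega)$. ∎

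The last sentence of Theorem 1 follows by taking $m=\max\{p,2N/d\}$. Indeed, subcriticality gives $m_H<2N/d$. Also, (R) and $q\ge1$ force $q\le P-1$, so $N(q-1)/(2s)<2N/d$.

## 3. Riesz potentials and nonconformal inversions

Fix $\lambda>0$. For $\gamma>0$, let $\mathcal C_\lambda(\gamma)$ be the set of Borel functions $h:\mathbb R^N\setminus\{0\}\to(0,\infty]$ such that
$$r^\gamma h(r\theta)\le r'^{\gamma}h(r'\theta)\qquad\text{whenever }|\theta|=1,\quad 0<r\le r',\quad rr'\le\lambda^2. \tag{3.1}$$
Call $h$ *$\gamma$-even* if equality holds for a.e. $(r,\theta)$ when $r'=\lambda^2/r$.

The following facts are immediate for a.e. finite $h\in\mathcal C_\lambda(\gamma)$ and $\tilde h\in\mathcal C_\lambda(\tilde\gamma)$.

* **(C1)** We have $h^t\in\mathcal C_\lambda(t\gamma)$ for $t>0$, and $h\tilde h\in\mathcal C_\lambda(\gamma+\tilde\gamma)$. If $h\tilde h$ is $(\gamma+\tilde\gamma)$-even, then $h$ is $\gamma$-even.
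* **(C2)** If $\gamma'>\gamma$, then $h\in\mathcal C_\lambda(\gamma')$, and $h$ is not $\gamma'$-even.
* **(C3)** Let $h$ be bounded on $\overline B_\lambda$, and let $h_0$ be the $\gamma$-even extension of its restriction to that ball. Then $h_0\in\mathcal C_\lambda(\gamma)$ and $h=h_0+h_1$, where $h_1\ge0$ vanishes on $\overline B_\lambda$.

**Lemma 6.** *Let $0<\rho<N$ and $\gamma\ge\rho/2$. If $h\in\mathcal C_\lambda(\gamma+N-\rho)$ is bounded on $\overline B_\lambda$, then $K_\rho*h\in\mathcal C_\lambda(\gamma)$.*

*If moreover $K_\rho*h$ is finite a.e. and $\gamma$-even, then $\gamma=\rho/2$ and $h$ is $(\gamma+N-\rho)$-even.*

The case $\gamma=\rho/2$ is the classical Kelvin comparison.

*Proof.* The hypothesis persists when $\lambda$ decreases. So it suffices to prove (3.1) for $K_\rho*h$ when $rr'=\lambda^2$. By scaling, take $\lambda=1$. Fix $\theta$, put $c=\gamma-\rho/2\ge0$, and set
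$$H(t,\omega)=e^{(\gamma+N-\rho)t}h(e^t\omega),\qquad Y(t)=e^{\gamma t}(K_\rho*h)(e^t\theta).$$
Since $|e^t\theta-e^{t'}\omega|^2=e^{t+t'}(2\cosh(t-t')-2\theta\cdot\omega)$, we have
$$Y(t)=\int_{\mathbb S^{N-1}}\int_{\mathbb R}e^{c(t-t')}k_\omega(t-t')H(t',\omega)\,dt'\,d\omega,$$
where $k_\omega(z)=(2\cosh z-2\theta\cdot\omega)^{-\rho/2}$. The function $k_\omega$ is positive, even and strictly decreasing in $|z|$. It is locally integrable for a.e. $\omega$ (for both values of $\omega$ if $N=1$, since then $\rho<1$).

We must show that $Y(t)\ge Y(-t)$ for $t>0$. Write $H=H_0+H_1$ as in (C3), so that $H_0(t',\omega)=H(-|t'|,\omega)$.

*The contribution of $H_1$.* This function is nonnegative and vanishes for $t'\le0$. For $t,t'>0$,
$$e^{c(t-t')}k_\omega(t-t')>e^{c(-t-t')}k_\omega(-t-t'). \tag{3.2}$$
So $H_1$ contributes at least as much to $Y(t)$ as to $Y(-t)$.

*The contribution of $H_0$.* The function $H_0(\cdot,\omega)$ is positive and even. It is nonincreasing in $|t'|$, by (3.1) with $r\le r'\le1$. It tends to zero at infinity, because $h$ is bounded near the origin. By the layer-cake formula it is a nontrivial superposition of indicators of intervals $(-L,L)$ with $0<L<\infty$.

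For one such indicator, the inner integral at $t$ minus the inner integral at $-t$ equals
$$\int_{t-L}^{t+L}(e^{cz}-e^{-cz})k_\omega(z)\,dz=\int_{|t-L|}^{t+L}2\sinh(cz)\,k_\omega(z)\,dz\ge0. \tag{3.3}$$
Here we used that the integrand is odd. This proves $Y(t)\ge Y(-t)$.

Finally, suppose that $Y(t)=Y(-t)<\infty$ for some $t>0$ and some $\theta$. Inequality (3.2) is strict, and (3.3) is strict when $c>0$. Hence $H_1=0$ a.e. and $c=0$. ∎

## 4. Moving spheres

Under (R) there are numbers $A,B$ with
$$A\ge\frac d2,\qquad B\ge\frac\mu2,\qquad pA\le B+N-\mu,\qquad qA+B\le A+2s. \tag{4.1}$$

* If $q\le P-1$, take $A=d/2$ and $B=2s-(q-1)d/2$. The second inequality is then $q\le P-1$, and the third is $p+q\le2P-1$.
* If $q>P-1$, then $p<P$. Take $A=Pd/(2p)$ and $B=\mu/2$. The third inequality is an equality, and (R) gives $(q-1)A\le(P-2)d/2=2s-\mu/2$.

Fix these $A,B$. If $Z=\emptyset$, put $\delta\equiv\infty$.

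**Proposition 7.** *Assume (R), and let $u$ be a solution that is locally bounded in $\Omega$. Suppose that $(p,q)\ne(P,P-1)$ or that $u$ is singular. Then for $z\in\Omega$ and $|\theta|=1$,*
$$r^Au(z+r\theta)\le r'^Au(z+r'\theta)\qquad\text{if }0<r\le r',\quad rr'<\delta(z)^2. \tag{4.2}$$

*Proof.* Take $z=0$ and put $R=\delta(0)$. We must show that $u\in\mathcal C_\lambda(A)$ for all $\lambda<R$. Write
$$x^*=\frac{\lambda^2x}{|x|^2},\qquad u^\lambda(x)=\Big(\frac\lambda{|x|}\Big)^{2A}u(x^*),\qquad w(r,\theta)=r^Au(r\theta).$$
Then $u\in\mathcal C_\lambda(A)$ if and only if $u\le u^{\lambda'}$ in $B_{\lambda'}\setminus\{0\}$ for every $\lambda'\le\lambda$.

**Step 1: small spheres.** Since $u$ is positive and $C^1$ near $0$, there is $r_0\in(0,R)$ such that $\partial_rw>0$ for $0<r\le r_0$. This gives (3.1) when $r'\le r_0$.

By (2.2) and $2A\ge d$, we have $|y|^{2A}u(y)\ge c_0>0$ for $|y|\ge r_0$. So if $r'>r_0$ and $rr'\le\lambda^2$, then
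$$w(r',\theta)\ge c_0r'^{-A}\ge c_0\lambda^{-2A}r^A\ge w(r,\theta),$$
provided $\lambda\le r_0$ and $c_0\lambda^{-2A}\ge\sup_{B_{r_0}}u$. Thus $u\in\mathcal C_\lambda(A)$ for small $\lambda$.

**Step 2: a strict inequality.** We claim that if $\lambda<R$ and $u\in\mathcal C_\lambda(A)$, then for some $c_1>0$,
$$u^\lambda(x)\ge u(x)+c_1(\lambda^2-|x|^2)\qquad(0<|x|<\lambda). \tag{4.3}$$

By (C1), (C2), (4.1) and Lemma 6 with $\rho=\mu$, we obtain successively
$$u^p\in\mathcal C_\lambda(B+N-\mu),\qquad V\in\mathcal C_\lambda(B),\qquad f\in\mathcal C_\lambda(qA+B)\subset\mathcal C_\lambda(A+2s).$$
Write $f=f_0+f_1$ as in (C3), with exponent $A+2s$. Then
$$u=\kappa K_d*f_0+\kappa K_d*\eta,\qquad\eta=f_1\,dx+\nu,$$
and the measure $\eta\ge0$ is concentrated on $\{|y|>\lambda\}$. Lemma 6 with $\rho=d$ gives $K_d*f_0\in\mathcal C_\lambda(A)$.

For the second term, we use the identity
$$\frac{|x|^2}{\lambda^2}|x^*-y|^2=|x-y|^2-\frac{(\lambda^2-|x|^2)(|y|^2-\lambda^2)}{\lambda^2}.$$
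Since $2A\ge d$ and $t\mapsto t^{-d/2}$ is convex, it gives, for $0<|x|<\lambda<|y|$,
$$\Big(\frac\lambda{|x|}\Big)^{2A}|x^*-y|^{-d}-|x-y|^{-d}\ge\frac d2\,\frac{(\lambda^2-|x|^2)(|y|^2-\lambda^2)}{\lambda^2(2|y|)^{d+2}}.$$
Integrating against $\eta$ proves (4.3), provided $\eta\ne0$.

Suppose that $\eta=0$. Then $u=\kappa K_d*f$ and $f$ is $(A+2s)$-even. We deduce in turn:

* $qA+B=A+2s$ by (C2), and so $V$ is $B$-even by (C1);
* $B=\mu/2$ and $u^p$ is $(B+N-\mu)$-even, by Lemma 6;
* $pA=B+N-\mu$ by (C2), and so $u$ is $A$-even;
* $A=d/2$, by Lemma 6.

These four equalities give $(p,q)=(P,P-1)$. Also, $u$ is $A$-even and bounded on $B_\lambda$, so it is essentially bounded on $\mathbb R^N$ and is not singular. This contradicts the hypothesis, and (4.3) is proved.

**Step 3: continuation.** Let $\lambda_0=\sup\{\lambda<R:u\in\mathcal C_\lambda(A)\}$, and suppose that $\lambda_0<R$. Inequality (3.1) for $u$ holds when $rr'<\lambda_0^2$. Keeping $r'$ fixed and using continuity in $r$, we get $u\in\mathcal C_{\lambda_0}(A)$. By (4.3),
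$$w(\lambda_0^2/r,\theta)-w(r,\theta)\ge c_1r^A(\lambda_0^2-r^2)\qquad(r<\lambda_0).$$
Hence $\partial_rw(\lambda_0,\theta)\ge c_1\lambda_0^{A+1}$ for all $\theta$. So $\partial_rw>0$ on an annulus $|r-\lambda_0|<\varepsilon$.

By the definition of $\lambda_0$, there are $\lambda_j\downarrow\lambda_0$ and $0<|x_j|<\lambda_j$ with $u(x_j)>u^{\lambda_j}(x_j)$. Put $t_j=\lambda_0/\lambda_j$. Then $|t_j^2x_j|<\lambda_0$, and (4.3) gives
$$u(x_j)>u^{\lambda_j}(x_j)=t_j^{2A}u^{\lambda_0}(t_j^2x_j)\ge t_j^{2A}\big[u(t_j^2x_j)+c_1(\lambda_0^2-t_j^4|x_j|^2)\big].$$
Since $t_j\to1$ and $u$ is uniformly continuous near $\overline B_{\lambda_0}$, it follows that $|x_j|\to\lambda_0$.

For large $j$, both radii $|x_j|<\lambda_j^2/|x_j|$ therefore lie in the annulus where $w$ is increasing. This gives $u(x_j)<u^{\lambda_j}(x_j)$, a contradiction. ∎

## 5. Proofs of Theorems 1 and 2

We first record a strong comparison principle for planes. Let $Z\subset\{x_1=0\}$, and let $u$ be locally bounded in $\Omega$. For $\ell<0$ write
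$$\Sigma_\ell=\{x_1<\ell\},\qquad x^\ell=(2\ell-x_1,x'),\qquad h_\ell(x)=h(x^\ell),$$
and let $\nu_\ell$ be the reflection of $\nu$. For $x,y\in\Sigma_\ell$ put
$$D_\rho(x,y)=|x-y|^{-\rho}-|x^\ell-y|^{-\rho},$$
so that $0<D_\rho(x,y)\le|x-y|^{-\rho}$. Reflecting the integration variable gives, for $x\in\Sigma_\ell$,
$$\begin{aligned}V_\ell(x)-V(x)&=\int_{\Sigma_\ell}D_\mu(x,y)(u_\ell^p-u^p)\,dy,\\ u_\ell(x)-u(x)&=\kappa\int_{\Sigma_\ell}D_d(x,y)\big[(f_\ell-f)\,dy+d\nu_\ell\big].\end{aligned} \tag{5.1}$$
The negative parts are integrable because $u(x)$ and $V(x)$ are finite.

**Lemma 8.** *In this setting, suppose that $u$ is singular and $u\le u_\ell$ a.e. in $\Sigma_\ell$. Then $u<u_\ell$ and $V<V_\ell$ in $\Sigma_\ell$, and $\partial_1u>0$ on $\{x_1=\ell\}$.*

*Proof.* By (5.1), $V\le V_\ell$. Hence $\eta=(f_\ell-f)\,dy+\nu_\ell$ is a nonnegative measure on $\Sigma_\ell$. If $\eta=0$, then $u=u_\ell$, so $u$ is locally bounded near $Z$, which is excluded. Thus $\eta\neq0$, and (5.1) gives both strict inequalities. By convexity,
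$$D_d(x,y)\ge2d(\ell-x_1)(\ell-y_1)|x^\ell-y|^{-d-2}.$$
Divide the second identity in (5.1) by $2(\ell-x_1)$ and let $x_1\uparrow\ell$. Fatou's lemma gives $\partial_1u(\ell,x')>0$. ∎

**Proof of Theorem 1.** (a) Let $x_1<y_1$ and $x_1+y_1\le0$. For large $k$, apply (4.2) with
$$z=(-k,x'),\qquad\theta=(1,0,\dots,0),\qquad r=k+x_1,\qquad r'=k+y_1.$$
This is allowed because $rr'<k^2\le\delta(z)^2$. Letting $k\to\infty$ gives
$$u(x_1,x')\le u(y_1,x').$$
The choice $y_1=-x_1$, together with the same inequality for the solution $u(-x_1,x')$, proves symmetry. The choice $y_1=2\ell-x_1$ gives $u\le u_\ell$ in $\Sigma_\ell$ for all $\ell<0$. Lemmas 5 and 8 complete the proof of (S).

(b), (c) Let $x\in\Omega$, $|\theta|=1$ and $0<r<\delta(x)/2$. The point $z=x-r\theta$ satisfies $\delta(z)>r$. By (4.2), the function $t\mapsto t^Au(z+t\theta)$ is nondecreasing near $t=r$. So $\theta\cdot\nabla u(x)\ge-Au(x)/r$, and therefore
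$$|\nabla u|\le2Au/\delta.$$
If $Z=\emptyset$, then $u$ is constant and $V\equiv\infty$, a contradiction. This proves (b).

If $Z\ne\emptyset$, the gradient bound gives $u\ge e^{-2A}u(x)$ on $B_{\delta(x)/2}(x)$. Hence $V\ge c\,\delta(x)^{N-\mu}u(x)^p$ on this ball. By (2.1),
$$u(x)\ge c\,\delta(x)^{N+2s-\mu}u(x)^{p+q},$$
which completes (c). ∎

**Proof of Theorem 2.** Put $m=m_H=N/a$ and
$$b=pa-(N-\mu)=2s-(q-1)a. \tag{5.2}$$
The assumption on $m_H$ says exactly that $0<b<\mu$. Put $n=N/b$. Integrability at infinity and (2.2) force $a<d$, that is, $m>N/d$. By Lemma 5, $u$ and $V$ are smooth in $\Omega$. The HLS inequality gives bounded convolution operators
$$K_\mu:L^{m/p}\to L^n,\qquad K_d:L^{N/(a+2s)}\to L^m,\qquad\text{where }\ \frac{a+2s}N=\frac1n+\frac qm. \tag{5.3}$$

We have $V\in L^n(\{\delta>\varepsilon\})$ for every $\varepsilon>0$. Indeed, (5.3) handles the part of $u^p$ on $\{\delta>\varepsilon/2\}$. The remaining part is integrable with compact support. Its potential is at most $C(1+|x|)^{-\mu}$ on $\{\delta>\varepsilon\}$, and $\mu n>N$.

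For $\ell<0$ put
$$W=(u-u_\ell)^+\mathbf 1_{\Sigma_\ell}\in L^m,\qquad U=(V-V_\ell)^+\mathbf 1_{\Sigma_\ell},\qquad E_\ell=\{W+U>0\}.$$
By (5.1) and $p,q\ge1$,
$$U\le p\,K_\mu*(u^{p-1}W),\qquad W\le\kappa K_d*(qVu^{q-1}W+u^qU).$$
Then (5.3) and Hölder's inequality give
$$\|W\|_m\le\Theta(\ell)\|W\|_m,\qquad\Theta(\ell)=C\Big(\|V\|_{L^n(E_\ell)}\|u\|_{L^m(E_\ell)}^{q-1}+\|u\|_{L^m(E_\ell)}^{p+q-1}\Big),$$
with $C$ independent of $\ell$. So $u\le u_\ell$ a.e. in $\Sigma_\ell$ whenever $\Theta(\ell)<1$. This applies to all sufficiently negative $\ell$.

Let $\ell_0\le0$ be maximal such that the comparison holds for all $\ell<\ell_0$. By Lemma 8 it holds pointwise for these $\ell$. Suppose that $\ell_0<0$. By continuity, $u\le u_{\ell_0}$ in $\Sigma_{\ell_0}\setminus\{x_1=2\ell_0\}$. Lemma 8 then gives $u<u_{\ell_0}$ and $V<V_{\ell_0}$ in $\Sigma_{\ell_0}$.

Consequently each $x$ with $x_1\notin\{\ell_0,2\ell_0\}$ lies outside $E_\ell$ when $\ell$ is close enough to $\ell_0$. Dominated convergence gives $\Theta(\ell)\to0$ as $\ell\to\ell_0$, contradicting maximality. Hence $\ell_0=0$.

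Letting $\ell\uparrow0$ and repeating the argument for $u(-x_1,x')$ proves symmetry. Lemma 8 gives $\partial_1u>0$ in $\{x_1<0\}$. ∎

## 6. Proof of Theorem 3

### 6.1. Nonsymmetric singular solutions

**Reduction to the sphere.** Let $N\ge3$, and let $X$ be the Banach space of continuous functions on $\mathbb S^{N-1}$ that depend only on the last coordinate. For $0<\gamma<\rho<N$ define $J_{\rho,\gamma}:X\to X$ by
$$K_\rho*\big(|x|^{-\gamma-N+\rho}\phi\big)=c_{\rho,\gamma}\,|x|^{-\gamma}J_{\rho,\gamma}\phi,\qquad J_{\rho,\gamma}1=1.$$
Its kernel is a multiple of $\int_0^\infty r^{\rho-\gamma-1}|\theta-r\omega|^{-\rho}dr$. This is a function of $\theta\cdot\omega$ that is integrable in $\omega$ and depends continuously on $\gamma$ in $L^1$. Hence $J_{\rho,\gamma}$ is compact and depends continuously on $\gamma$ in operator norm.

For a spherical harmonic $Y_k$ of degree $k$ and $0<t<N$, the Fourier transform of $|x|^{-t}Y_k$ is
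$$(-i)^k2^{N-t}\pi^{N/2}\,\frac{\Gamma(\frac{k+N-t}2)}{\Gamma(\frac{k+t}2)}\,|\xi|^{t-N}Y_k;$$
see [18, Chapter IV, §4]. So $J_{\rho,\gamma}$ acts in degree $k$ by the factor $j_k(\rho,\gamma)=M_k/M_0$, where
$$M_k=\frac{\Gamma(\frac{k+\gamma}2)}{\Gamma(\frac{k+\gamma+N-\rho}2)}\cdot\frac{\Gamma(\frac{k+\rho-\gamma}2)}{\Gamma(\frac{k+N-\gamma}2)}.$$
Both quotients are strictly decreasing in $k$.

We now take $a\in(0,d)$ and $b\in(0,\min\{\mu,2s\})$ as parameters, and define $p,q$ by (5.2):
$$p=\frac{N-\mu+b}a,\qquad q=1+\frac{2s-b}a.$$
If $\phi\in X$ is positive and
$$\phi=T_b(\phi):=J_{d,a}\big(\phi^q\,J_{\mu,b}(\phi^p)\big),$$
then a constant multiple $u$ of $|x|^{-a}\phi(x/|x|)$ satisfies $u=\kappa K_d*(Vu^q)$. So $u$ is a singular solution with $Z=\{0\}$. It is smooth off the origin by Lemma 5.

The only positive constant fixed point is $1$. The derivative $T_b'(1)$ is symmetric in $L^2$, and its eigenvalues on $X$ are
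$$e_k(b)=j_k(d,a)\big(q+p\,j_k(\mu,b)\big),\qquad p+q=e_0>e_1>e_2>\cdots .$$
They are all algebraically simple.

**The eigenvalue $e_1$ crosses $1$.** Put $g(t)=\Gamma(\frac{t+1}2)/\Gamma(\frac t2)$, so that
$$j_1(\rho,\gamma)=\frac{g(\gamma)\,g(\rho-\gamma)}{g(\gamma+N-\rho)\,g(N-\gamma)}.$$
Since $\Gamma'/\Gamma$ is strictly increasing and strictly concave, $g$ is strictly increasing and strictly log-concave. Moreover,
$$g(0+)=0,\qquad g(t)g(t+1)=\frac t2,\qquad g(t)^2=\frac t2-\frac14+O(t^{-1})\quad(t\to\infty).$$
In particular, $g(t)^2/t=g(t)/(2g(t+1))$ is strictly increasing.

First take $a=d/2$. Then $j_1(d,a)=g(a)^2/g(a+2s)^2$, and
$$\lim_{b\downarrow0}e_1(b)=\frac{g(a)^2/a}{g(a+2s)^2/(a+2s)}<1.$$
Now fix $0<b_0<\min\{2s,(\mu-1)/2\}$ and let $N\to\infty$. At $b=b_0$,
$$\frac a{j_1(d,a)}=a+2s+o(1),\qquad aq=a+2s-b_0,\qquad ap\,j_1(\mu,b_0)\to2g(b_0)g(\mu-b_0).$$
Therefore
$$\frac{a\,(e_1(b_0)-1)}{j_1(d,a)}\to2g(b_0)g(\mu-b_0)-b_0=2g(b_0)\big[g(\mu-b_0)-g(b_0+1)\big]>0.$$

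Fix any $N$ so large that $e_1(b_0)>1$ and $N-\mu>d/2$. Choose $b_1\in(0,b_0)$ with $e_1(b_1)<1$. At $b_*=\inf\{b>b_1:e_1(b)>1\}$ we have $e_2(b_*)<e_1(b_*)=1$. So there is $b_2\in(b_*,b_0]$ with
$$e_1(b_1)<1,\qquad e_2(b_2)<1<e_1(b_2). \tag{6.1}$$
These inequalities persist when $a$ is increased slightly. Fix such an $a$, with
$$d/2<a<\min\{d,\ d/2+b_1,\ N-\mu\}. \tag{6.2}$$

**Bifurcation.** When $1$ is not an eigenvalue of $T_b'(1)$, the Leray–Schauder index of the fixed point $\phi=1$ is $(-1)^{\#\{k:\,e_k(b)>1\}}$. By (6.1) the index is $-1$ at $b_1$ and $+1$ at $b_2$.

By homotopy invariance of the degree, for every small $\varepsilon>0$ there are $b\in[b_1,b_2]$ and a fixed point $\phi$ of $T_b$ with $\|\phi-1\|_\infty=\varepsilon$. It is positive and nonconstant. Choose $\theta,\theta'$ with $\phi(\theta)\ne\phi(\theta')$, and rotate coordinates so that the reflection exchanging them is $x_1\mapsto-x_1$. The corresponding solution is not even in $x_1$.

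It remains to check the exponents. We have $p>1$ because $a<N-\mu$, and $q>1$ because $b<2s$. The pair is subcritical because $a>d/2$. The four inequalities in (1.2) are equivalent, in order, to
$$b<\mu,\qquad b>0,\qquad b-\mu<a-\frac d2,\qquad a<\frac d2+b.$$
All of them hold, by (6.2) and $0<b_1\le b<\mu$. ∎

### 6.2. Entire solutions near the conformal pair

Put $\sigma=d(P-1-q)$, $\tau=d(P-p)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Identify $\mathbb R^N\cup\{\infty\}$ with $\mathbb S^N$ by stereographic projection, with height function $\zeta=(|x|^2-1)/(|x|^2+1)$. Let $X$ now be the space of continuous functions on $\mathbb S^N$ that depend only on $\zeta$.

Let $G_\rho$ be the operator on $\mathbb S^N$ with kernel proportional to $|\xi-\xi'|^{-\rho}$, normalized by $G_\rho1=1$. A change of variables gives
$$K_\rho*\big(\langle x\rangle^{\rho-2N}h\big)=c_\rho\langle x\rangle^{-\rho}G_\rho h.$$
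The operator $G_\rho$ is compact on $X$. By the Funk–Hecke formula (see [19]), its eigenvalue in degree $k$ is
$$\beta_k(\rho)=\prod_{j=0}^{k-1}\frac{j+\rho/2}{j+N-\rho/2}.$$

For $(\sigma,\tau)$ near $(0,0)$ we have $p+q>1$. So a constant multiple of $\langle x\rangle^{-d}v$ is a bounded entire solution whenever $v\in X$ is positive and
$$\Phi(v,\sigma,\tau):=v-G_d\big[\langle x\rangle^\sigma v^q\,G_\mu(\langle x\rangle^\tau v^p)\big]=0.$$
Such a solution is smooth by Lemma 5. Clearly $\Phi(1,0,0)=0$.

Fix $t<\infty$ so large that $G_d$ and $G_\mu$ are bounded from $L^t(\mathbb S^N)$ to $C(\mathbb S^N)$. The map $\sigma\mapsto\langle x\rangle^\sigma\in L^t(\mathbb S^N)$ is $C^1$ near $0$. Hence $\Phi$ is $C^1$ near $(1,0,0)$, with values in $X$.

At this point $\partial_v\Phi=I-L$, where $L$ is compact and has the strictly decreasing eigenvalues $\beta_k(d)\big(P-1+P\beta_k(\mu)\big)$. For $k=1$ the eigenvalue is
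$$\frac d{N+2s}\Big(P-1+\frac\mu d\Big)=1.$$
So $I-L$ has kernel $\mathbb R\zeta$, and it is an automorphism of $X_0=\{v\in X:\int v\zeta=0\}$. At the same point,
$$\int\zeta\,\partial_\sigma\Phi=-\beta_1(d)\,I_0,\qquad\int\zeta\,\partial_\tau\Phi=-\beta_1(d)\beta_1(\mu)\,I_0,\qquad I_0=\int_{\mathbb S^N}\zeta\log\langle x\rangle .$$
Here $I_0>0$, because $\log\langle x\rangle$ is strictly increasing in $\zeta$.

Thus $\partial_{(v,\sigma)}\Phi:X_0\times\mathbb R\to X$ is an isomorphism. The implicit function theorem gives a $C^1$ curve of zeros $(v(\tau),\sigma(\tau),\tau)$ through $(1,0,0)$, with
$$\sigma'(0)=-\beta_1(\mu)=-\frac\mu{2N-\mu}\in(-1,0).$$
For small $\tau>0$ we have $v(\tau)>0$ and $\sigma<0<\sigma+\tau$. The last two inequalities say that $q>P-1$ and $p+q<2P-1$. ∎
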